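\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sh}{\mathrm{sh}}
\def\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Topological Equivalences of Regular Differential Graded Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

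\begin{abstract}
A differential graded algebra (DGA) determines a ring spectrum, and DGAs that are not quasi-isomorphic may determine the same one. We trace this phenomenon to the difference between regularity and smoothness. A finitely generated commutative ring is regular if and only if, as a ring spectrum, it is a retract of a finite cell DGA. Equivalently, all of its Postnikov extensions of large degree are topologically formal.

More generally, we prove that a regular connective DGA over $\Z/m$, or a formal DGA with regular homology, is determined up to topological equivalence by a single Postnikov section, among regular DGAs of bounded dimension. We also show that every DGA whose homology is a sufficiently sparse regular ring is topologically formal, and that DGAs with homology $\F_p[x_1,\dots,x_r]$ form finitely many topological equivalence classes when all $|x_i|>2p$. Results of this kind were known for the ring $\F_p$ and for homology on one generator. They are false for quasi-isomorphisms.
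\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Shipley \cite{Sh}, differential graded algebras over $\Z$, which we call DGAs, have the same homotopy theory as $H\Z$--algebra spectra. A DGA therefore has an underlying ring spectrum. This ring spectrum determines the $\infty$--category of modules over the DGA, and hence its algebraic $K$--theory. Dugger and Shipley \cite{DS07} discovered that it does not determine the DGA.

\begin{definition}
We call DGAs \textit{topologically equivalent} if their underlying ring spectra are equivalent. A DGA is \textit{topologically formal} if it is topologically equivalent to its homology ring with zero differential. It is a \textit{topological retract} of another DGA if it is a retract in the homotopy category of ring spectra.
\end{definition}

Dugger and Shipley point out that they have no general method for recognizing topological equivalences. Later work has given conditions under which topological equivalence implies quasi-isomorphism, both for $E_\infty$ DGAs \cite{Ba18} and for associative ones \cite{Ba23}. Less is known about how to produce topological equivalences. Apart from explicit constructions, the available theorems concern DGAs whose homology is generated over $\F_p$ by one element \cite{DS07,Ba21,BL}. The strongest are those of Bay{\i}nd{\i}r and Land \cite{BL}, who show that infinitely many quasi-isomorphism classes with homology $\F_p[x]$ collapse to one topological equivalence class.

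In this work, we show that the property of $\F_p$ behind these theorems is that it is regular without being smooth over $\Z$. Once DGAs are regarded as ring spectra, regular rings behave like smooth ones, and no other rings do. A \textit{finite cell} DGA is a semifree DGA on finitely many generators; these generators will always have non-negative degrees.

\begin{theorem}\label{thm rings}
For a finitely generated commutative ring $R$, the following are equivalent.
\begin{enumerate}
\item The ring $R$ is regular.
\item The ring $R$ is a topological retract of a finite cell DGA.
\item There is an $N$ with the following property. If $X$ is a connective DGA with $H_0X=R$ and $H_iX=0$ for $0<i<N$, then $X\to R$ has a section as a map of ring spectra.
\item For all large $n$, every DGA with $H_0=R$ and with homology concentrated in degrees $0$ and $n$ is topologically formal.
\item For all large $n$, the map $\HH^n(R;M)\to\THH^n(R;M)$ is zero for every $R$--bimodule $M$.
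\end{enumerate}
\end{theorem}

Here $\HH$ is derived Hochschild cohomology over $\Z$, so the map in (5) is the classical comparison from Shukla cohomology to Mac Lane cohomology \cite{BP,PW}. If one asks for maps of DGAs in (2) or (3), or for formality in (4), then the groups $\HH^n(R;M)$ themselves must vanish for large $n$. This fails for $\F_p$ and for $\Z[i]$.

Theorem \ref{thm rings} comes from a result on DGAs. We use the following form of the notion of regularity in \cite{DGI06}. By a residue field we always mean the quotient by a maximal ideal.

\begin{definition}
A connective DGA $A$ is of \textit{finite type} if $H_0A$ is a finitely generated commutative ring and each $H_iA$ is finitely generated as a left and as a right $H_0A$--module. It is \textit{regular of dimension $\leq d$} if, in addition, $\kappa\wedge_A\kappa'$ has no homology above degree $d$ for all residue fields $\kappa$ and $\kappa'$ of $H_0A$.
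\end{definition}

A finitely generated regular ring of Krull dimension $d$ is regular of dimension $\leq d$ in this sense. Connective DGAs whose homology is a finitely generated regular commutative ring are regular by Lemma \ref{lem regular homology}. The homology of a regular DGA need not be commutative or noetherian; see Example \ref{ex loops}.

We write $P_N$ for the $N$th Postnikov section. For $m\geq 2$, let $\ell(m)$ be the sum of the prime factors of $m$, counted with multiplicity. The following is our main theorem.

\begin{theorem}\label{thm main}
Let $A$ be a regular DGA of dimension $\leq d$ that satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] An integer $m\geq2$ is zero in $\HH^0(A;A)$.
\item[(b)] The ring $H_0A$ is an $\F_p$--algebra, and $H_iA=0$ for $0<i\leq 2p$.
\item[(c)] The DGA $A$ is formal, and $H_*A$ is a finitely generated regular commutative ring.
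\end{enumerate}
Then there is an integer $N$ for which the following hold.
\begin{enumerate}
\item If $B\to\bar B$ is a map of connective DGAs with $N$--connective fiber, then every DGA map $A\to\bar B$ lifts to a map of ring spectra $A\to B$.
\item If $B$ is regular of dimension $\leq d$ and $P_NB$ is quasi-isomorphic to $P_NA$, then $B$ is topologically equivalent to $A$.
\item The DGA $A$ is a topological retract of a finite cell DGA.
\end{enumerate}
One can take $N=d+4\ell(m)-1$ in case \textup{(a)} and $N=d+8p(d+1)-1$ in case \textup{(b)}.
\end{theorem}

Condition (a) holds for all $\Z/m$--DGAs, and for all $E_\infty$ DGAs in whose homology $m$ is zero. Nothing beyond regularity is asked of $B$ in (2). Thus (2) is a finite and purely algebraic sufficient condition for topological equivalence. It has two immediate consequences.

\begin{corollary}\label{cor formal}
Let $H$ be a non-negatively graded ring whose underlying ring is finitely generated, commutative and regular. There is an $N$ such that a DGA with homology ring $H$ is topologically formal as soon as its $N$th Postnikov section is formal.
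\end{corollary}

\begin{corollary}\label{cor finite}
Let $H=\F_p[x_1,\dots,x_r]$ with generators in positive degrees. If all $|x_i|>2p$, then the DGAs with homology ring $H$ form finitely many topological equivalence classes. For arbitrary degrees and fixed $m\geq 2$, the same is true of those DGAs with homology ring $H$ that satisfy condition \textup{(a)}.
\end{corollary}

In contrast, there are infinitely many quasi-isomorphism classes of DGAs with homology $H$ whenever some generator has even degree; see Example \ref{ex poly}. Our method also applies to DGAs that are not connective, and to non-commutative homology rings.

\begin{theorem}\label{thm sparse}
Let $H$ be a $\Z$--graded ring whose underlying ungraded ring is either
\begin{enumerate}
\item[(i)] finitely generated, commutative and regular, or
\item[(ii)] an $\F_p$--algebra of Hochschild dimension $\leq d$ over $\F_p$.
\end{enumerate}
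There is an integer $N$, depending only on this ungraded ring, with the following property. If $H$ is concentrated in degrees divisible by some $q\geq N$, then every DGA with homology ring $H$ is topologically formal. In case \textup{(ii)}, one can take $N=d+4p-1$.
\end{theorem}

A direct attack by obstruction theory runs into a difficulty. The first obstruction to a lift as in Theorem \ref{thm main} comes from $\HH$ and dies in $\THH$. The later obstructions depend on a choice of nullhomotopy, and they lie in infinitely many groups that are typically non-zero. We avoid them by constructing a bimodule instead of a ring map. Using B\"okstedt's calculation of $\THH(\Z)$, we show that the diagonal bimodule of $A$ is a retract, in bimodule spectra, of a $\Z$--linear bimodule with cells in a bounded range of dimensions. We lift this bimodule and a self-map of it along $B\to\bar B$, and then take a telescope.

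\begin{remark}
We do not know whether conditions (a)--(c) can be omitted from Theorem \ref{thm main}. For this reason, Corollary \ref{cor finite} needs an extra hypothesis when there are generators of degree $\leq 2p$. Our constants are also not optimal. For $H=\F_p[x]$, Theorem \ref{thm sparse} requires $|x|\geq 4p$, whereas \cite{BL} requires only $|x|\geq 2p-2$. Finally, all equivalences in this paper are equivalences of associative ring spectra, even when the DGAs are $E_\infty$.
\end{remark}

Section \ref{sec earlier} recalls the earlier examples. Section \ref{sec bimodules} compares bimodules over $\Z$ with bimodules over the sphere spectrum, and Section \ref{sec THH} brings in $\THH(\Z)$. We give applications to specific DGAs in Section \ref{sec examples}. Theorem \ref{thm main} and its corollaries are proved in Section \ref{sec main}, and Theorems \ref{thm rings} and \ref{thm sparse} in Section \ref{sec others}. The appendix collects some elementary lemmas.

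\medskip
\noindent\textbf{Notation} We work in the $\infty$--categories of \cite{HA}, so all constructions are derived. We identify a DGA with the corresponding $H\Z$--algebra and drop the letter $H$; in particular $H_*A=\pi_*A$. The symbol $\wedge$ without a subscript is the smash product of spectra. A spectrum is $n$--connective if its homotopy groups vanish below degree $n$. We write $M/m$ for the cofiber of multiplication by $m$ on $M$.

\section{Earlier examples of topological equivalences}\label{sec earlier}

Let $A$ be a connective DGA with $P_{n-1}A\simeq A$, where $n\geq1$, and let $M$ be an $H_0A$--bimodule. An extension $X\to A$ with fiber $\Sigma^nM$ is determined by a $k$--invariant, which is a derivation from $A$ to $\Sigma^{n+1}M$; see \cite{DS06} and \cite[Section 7.4.1]{HA}. Homotopy classes of such derivations form the group $\HH^{n+2}(A;M)$. The $k$--invariant vanishes if and only if $X\to A$ has a section, and in that case $X$ is the trivial square-zero extension. The same statements hold for ring spectra, with $\THH$ in place of $\HH$. The $k$--invariant of the underlying ring spectrum of $X$ is the image of the $k$--invariant of $X$.

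\begin{example}
The ring $\HH^*(\F_p;\F_p)$ is polynomial on a class $\sigma$ of degree $2$, and $\sigma^p$ maps to zero in $\THH^*(\F_p;\F_p)$. Hence for even $n\geq 2p-2$ there is a non-formal DGA with homology $\F_p\oplus\Sigma^n\F_p$ that is topologically formal. This is the original example of Dugger and Shipley \cite{DS07}; its classification step was completed in the appendix of \cite{Ba18}. It gives conditions (4) and (5) of Theorem \ref{thm rings} for $R=\F_p$.
\end{example}

\begin{example}\label{ex BL}
The DGAs with homology $\F_p[x]$ arise in a classification problem of Dwyer, Greenlees and Iyengar \cite{DGI13}. For $|x|=2n>0$, Bay{\i}nd{\i}r and Land \cite{BL} construct DGAs $A_l$, for $l\geq1$, with this homology. The section $P_sA_l$ is formal exactly when $s<2nl$. By their Theorem A, this is also exactly when it receives a DGA map from $\F_p$. They prove that $A_l$ is topologically formal for $nl\geq p-1$, and that every DGA with homology $\F_p[x]$ is topologically formal when $|x|\geq 2p-2$.

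Their key step is a map of ring spectra from $\F_p$ to a certain finite cell DGA. This is condition (2) of Theorem \ref{thm rings} for $R=\F_p$. They obtain it from the Hopkins--Mahowald theorem, which describes $\F_p$ as an $E_2$--ring. Our argument needs no such description of the ring in question.
\end{example}

Bay{\i}nd{\i}r and Land also show that the analogous DGAs with homology $\Z/p^3[x]$ are pairwise topologically inequivalent. So regularity cannot be dropped from Corollary \ref{cor formal}.

\section{Bimodules over the integers and over the sphere}\label{sec bimodules}

\subsection{Dimension of modules}
Let $E$ be a connective ring spectrum. An $E$--module $X$ has \textit{dimension $\leq n$} if every map from $X$ to an $(n+1)$--connective module is null. These modules are closed under sums, extensions and retracts, and they include $\Sigma^iE$ for $i\leq n$. By adjunction, extension of scalars along a map of connective ring spectra does not increase dimension.

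An \textit{$n$--skeleton} of a connective module $X$ is a map $K\to X$ with $(n+1)$--connective cofiber, where $K$ is built by attaching free cells of dimensions $0,1,\dots,n$ in this order. Skeleta always exist. If $X$ has dimension $\leq n$, then it is a retract of each of its $n$--skeleta.

\begin{lemma}\label{lem local}
Suppose that $\pi_0E$ is commutative and noetherian, that $X$ is connective, and that all $\pi_iE$ and $\pi_iX$ are finitely generated over $\pi_0E$. Then $X$ has a finite $n$--skeleton for every $n$. If $F\wedge_EX$ has no homotopy above degree $n$ for every residue field $F$ of $\pi_0E$, then $X$ has dimension $\leq n$.
\end{lemma}

\begin{proof}
At each stage of the construction of a skeleton, the group to be killed is finitely generated. This gives the first claim. It follows that $\pi_0E\wedge_EX$ is a bounded below complex of finitely generated free modules. Under the second hypothesis, its minimal resolution at each maximal ideal ends in degree $n$. So it has projective dimension $\leq n$, and $[X,\Sigma^iM]=0$ for all discrete $M$ and all $i>n$.

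Now let $Y$ be $(n+1)$--connective. The mapping spectrum from $X$ to $\Sigma^i\pi_iY$ is $(i-n)$--connective. The Postnikov tower of $Y$ therefore shows that the mapping spectrum from $X$ to $Y$ is $1$--connective.
\end{proof}

\subsection{Linear and topological bimodules}
Consider the commutative ring spectra
\[C=\Z\wedge\Z,\qquad T=\Z\wedge_C\Z=\THH(\Z).\]
There are maps of commutative $C$--algebras $\eta_L,\eta_R\co\Z\to T$ and $\nabla\co T\to\Z$, with $\nabla\eta_L=\nabla\eta_R=\id$.

For connective DGAs $A$ and $B$, the ring spectrum $E=A\wedge B^{\op}$ is a $C$--algebra. We write $E_D=D\wedge_CE$ for a commutative $C$--algebra $D$, so that $E_\Z=A\wedge_\Z B^{\op}$. We call $E$--modules \textit{topological bimodules} and $E_\Z$--modules \textit{linear bimodules}, and we use the same adjectives for maps. Dimensions and skeleta of linear bimodules are always taken over $E_\Z$.

When $B=A$, we write $A^e$ for $E_\Z$ and $\Delta$ for the diagonal bimodule. The groups $\HH^n(A;M)$ and $\THH^n(A;M)$ consist of the homotopy classes of linear and of topological maps $\Delta\to\Sigma^nM$, respectively. If $A$ has finite type, then the K\"unneth theorem shows that Lemma \ref{lem local} applies to the $A^e$--module $\Delta$.

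Let $f_!$ and $f^*$ denote extension and restriction of scalars along a map $f$ of commutative $C$--algebras. For a $T$--module $V$ and a linear bimodule $M$, we define a linear bimodule
\[V\star M=\eta_L^*\bigl(V\wedge_T\eta_{R!}M\bigr).\]

\begin{lemma}\label{lem star}
The operation $\star$ preserves colimits in each variable and has the following properties.
\begin{enumerate}
\item For a $\Z$--module $U$, there is a natural equivalence $(\nabla^*U)\star M\simeq U\wedge_\Z M$.
\item There is a natural topological map $u\co M\to T\star M$ whose composite with the linear map $T\star M\to\Z\star M\simeq M$ is the identity.
\item The operation $\star$, the equivalence in \textup{(1)} and the map $u$ commute with extension of scalars along any map of $C$--algebras $E\to E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction and extension of scalars preserve colimits. The projection formula gives
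\[\eta_L^*\bigl(\nabla^*U\wedge_T\eta_{R!}M\bigr)\simeq\eta_L^*\nabla^*\bigl(U\wedge_\Z\nabla_!\eta_{R!}M\bigr)\simeq U\wedge_\Z M,\]
which is (1). For (2), take the unit $M\to\eta_R^*\eta_{R!}M$. Since $\eta_L$ and $\eta_R$ are maps of $C$--algebras, its target has the same underlying $E$--module as $T\star M$. The composite in question is the unit of the adjunction associated to $\nabla\eta_R=\id$.

For (3), observe that $E_D$--modules are the $D$--modules in the $C$--linear $\infty$--category of $E$--modules. A colimit preserving $C$--linear functor, such as $E'\wedge_E-$, induces functors on $D$--modules for all $D$. These commute with $f_!$, with $f^*$ and with $V\wedge_T-$.
\end{proof}

\subsection{Weights}\label{sec weights}
We will also use \textit{weight graded} spectra $X=(X_w)_{w\in\Z}$. Connectivity is defined weight by weight, and cells may have any weight. The constructions above apply to weight graded DGAs, and they commute with the functor $X\mapsto\bigoplus_wX_w$ that forgets the weights.

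A map of weight graded modules that becomes null after forgetting the weights is null. Indeed, the unit of the adjunction between this functor and its right adjoint is the split inclusion of a module into the sum of all its weight shifts.

For an integer $q$, put $\sh^q(X)_w=\Sigma^{qw}X_w$. Since $\Z$ is the free grouplike associative monoid on one generator, $\sh^q$ is a monoidal self-equivalence of weight graded spectra. We do not need it to be symmetric monoidal. It extends to $\Z$--modules, so it carries DGAs to DGAs and linear bimodules to linear bimodules. On homotopy rings, it changes the product by a sign that is a $2$--cocycle in the weights. As $H^2(\Z;\pm1)=0$, this does not change the isomorphism class of the ring. If $G$ is a discrete weight graded ring, then $\bigoplus_w\sh^q(G)_w$ is the formal DGA with $G_w$ in degree $qw$.

\section{Topological Hochschild homology of the integers}\label{sec THH}

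We use the following calculations. Proofs can be found in \cite{Bo}, \cite[Section 5]{AR} and \cite[Sections 1 and 4]{KN}.

\begin{theorem}[B\"okstedt]\label{thm Bokstedt}
For $j\geq1$, we have $\pi_{2j-1}T=\Z/j$ and $\pi_{2j}T=0$. Furthermore,
\[\pi_*\THH(\F_p)=\F_p[\mu_0],\qquad \pi_*(\F_p\wedge_\Z T)=\Lambda(\lambda_1)\otimes\F_p[\mu_1],\]
where $|\mu_0|=2$, $|\lambda_1|=2p-1$ and $|\mu_1|=2p$. The natural map $\F_p\wedge_\Z T\to\THH(\F_p)$ sends $\mu_1$ to $\mu_0^p$.
\end{theorem}

Let $W_p$ be the cofiber of multiplication by $\mu_1$ on the commutative $T$--algebra $\F_p\wedge_\Z T$. This is a $T$--module whose homotopy groups are $\F_p$ in degrees $0$ and $2p-1$ and are zero otherwise. For a linear bimodule $M$, we set
\[\Theta_pM=(P_{2p-1}T)\star M.\]
Lemma \ref{lem star} gives a topological map $u\co M\to\Theta_pM$ and a linear map $\varepsilon\co\Theta_pM\to M$ with $\varepsilon u\simeq\id$. For $m=p_1\cdots p_r$ with primes $p_1\leq\dots\leq p_r$, we set $\Theta_m=\Theta_{p_1}\cdots\Theta_{p_r}$. By composition, we obtain maps
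\[M\xrightarrow{\ u\ }\Theta_mM\xrightarrow{\ \varepsilon\ }M,\qquad \varepsilon u\simeq\id.\]
Both maps are natural for linear maps and commute with extension of scalars.

\begin{lemma}\label{lem theta}
Let $M$ be a linear bimodule.
\begin{enumerate}
\item The bimodule $\Theta_mM$ is a finite iterated extension of copies of $\Sigma^sM$ with $0\leq s\leq2\ell(m)$.
\item The composite $\Theta_pM\to M\to M/p$ factors linearly through $W_p\star M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Postnikov layers of the $T$--module $P_{2p-1}T$ are $\Z$ and $\Sigma^{2j-1}\Z/j$ for $j\leq p$. By Lemma \ref{lem star}(1), they contribute $M$ and $\Sigma^{2j-1}M/j$ to $\Theta_pM$. This proves (1) for a prime, and the general case follows by iteration.

Since $W_p$ has no homotopy above degree $2p-1$, the map $T\to W_p$ factors through $P_{2p-1}T$. The resulting composite $P_{2p-1}T\to W_p\to\F_p$ agrees with $P_{2p-1}T\to\Z\to\F_p$, because the two agree on $\pi_0$. Applying $-\star M$ gives (2).
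\end{proof}

The next proposition is where regularity enters. Its proof reduces to the case of $\F_p$ through the boundedness of $\kappa\wedge_A\kappa'$. Similar reductions are familiar in the study of $\THH$ of regular rings; compare \cite{Gr,Ma}.

\begin{proposition}\label{prop regular}
Let $p$ be a prime. Suppose that either
\begin{enumerate}
\item $A$ is a connective $\F_p$--DGA that has dimension $\leq d$ as a module over $A\wedge_{\F_p}A^{\op}$, or
\item $A$ is a regular DGA of dimension $\leq d$.
\end{enumerate}
Then $W_p\star\Delta$ has dimension $\leq d+2p-1$.
\end{proposition}

\begin{proof}
Write $k=\F_p$. We begin with $A=k$ and $d=0$. Here $E=k\wedge k$ and $E_\Z=k\wedge_\Z k$ are commutative. We have $\eta_{R!}k=\Z\wedge_Ck=E_\Z\wedge_Ek$, where $E_\Z$ acts through $\eta_L$. Hence
\[k\wedge_{E_\Z}(W_p\star k)\simeq W_p\wedge_T(k\wedge_Ek)=W_p\wedge_T\THH(k).\]
On the right, $T$ acts through the natural map $\Z\wedge_C\Z\to k\wedge_Ek$. So this spectrum is the cofiber of $\mu_1$ acting on $k\wedge_\Z\THH(k)$.

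The homotopy ring of $k\wedge_\Z\THH(k)$ is $\Lambda(e)\otimes k[\mu_0]$ with $|e|=1$. The multiplication map to $\THH(k)$ is an isomorphism in even degrees, so $\mu_1$ acts as $\mu_0^p$ by Theorem \ref{thm Bokstedt}. The cofiber therefore has homotopy $\Lambda(e)\otimes k[\mu_0]/(\mu_0^p)$, which ends in degree $2p-1$. By Lemma \ref{lem local}, $W_p\star k$ has dimension $\leq2p-1$.

Next, let $A$ and $B$ be connective $k$--DGAs. The linear bimodule $A\wedge_kB$ is obtained from $k$ by extension of scalars along the $C$--algebra map $k\wedge k\to A\wedge B^{\op}$. Lemma \ref{lem star}(3) shows that
\begin{equation}\label{eq free}
W_p\star(A\wedge_kB)\ \text{ has dimension }\leq 2p-1.
\end{equation}
In case (1), $\Delta$ is a retract of an iterated extension of sums of copies of $\Sigma^iA\wedge_kA$ with $0\leq i\leq d$. So \eqref{eq free} settles this case.

In case (2), let $R=H_0A$. The bimodule $W_p\star\Delta$ is an extension of $\Delta/p$ and $\Sigma^{2p-1}\Delta/p$, so Lemma \ref{lem local} applies to it. Let $F$ be a residue field of $\pi_0A^e=R\otimes R$. It is finite by the Nullstellensatz. We must show that $F\wedge_{A^e}(W_p\star\Delta)$ has no homotopy above degree $d+2p-1$. This spectrum is zero unless $F$ has characteristic $p$, which we now assume.

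The images $\kappa$ and $\kappa'$ of the two copies of $R$ in $F$ are residue fields of $R$. The map $A^e\to F$ factors through $\kappa\wedge_\Z\kappa'$. By Lemma \ref{lem star}(3), extension of scalars to this ring carries $W_p\star\Delta$ to $W_p\star(\kappa\wedge_A\kappa')$.

By regularity, $\kappa\wedge_A\kappa'$ is an iterated extension of bimodules $\Sigma^iM_i$, where $0\leq i\leq d$ and $M_i$ is discrete. The ring $\kappa\otimes_k\kappa'$ is a product of fields, so each $M_i$ is a retract of a sum of copies of $\kappa\wedge_k\kappa'$. By \eqref{eq free}, $W_p\star(\kappa\wedge_A\kappa')$ has dimension $\leq d+2p-1$. Its extension of scalars to the field $F$ has the same bound on its dimension, and thus has no homotopy above degree $d+2p-1$.
\end{proof}

Say that a linear $A$--bimodule has \textit{width $\leq a$} if it is a finite iterated extension of copies of $\Sigma^s\Delta$ with $0\leq s\leq a$. By Lemma \ref{lem theta}, $\Theta_m$ increases width by at most $2\ell(m)$.

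\begin{proposition}\label{prop torsion}
Let $A$ be a connective DGA such that $W_p\star\Delta$ has dimension $\leq d+2p-1$ for all primes $p$ dividing $m$. Let $\xi\co M\to X$ be a linear map, where $M$ has width $\leq a$ and $X$ is $(d+a+2\ell(m))$--connective. Consider $\xi\varepsilon\co\Theta_mM\to X$ in the group of homotopy classes of linear maps.
\begin{enumerate}
\item If $m\xi=0$, then $\xi\varepsilon=0$.
\item In any case, $\xi\varepsilon$ is divisible by $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $m=p$. The bimodule $W_p\star M$ has dimension $\leq d+a+2p-1$, so all linear maps from it to $X$ or to $X/p$ are null. If $p\xi=0$, then $\xi$ factors through $M/p$, and (1) follows from Lemma \ref{lem theta}(2). The composite $M\to X\to X/p$ always factors through $M/p$. So $\xi\varepsilon$ becomes null in $X/p$, which is (2).

In general, write $m=m'p$, where $p$ is the largest prime factor. Then $\Theta_m=\Theta_{m'}\Theta_p$, and $\Theta_pM$ has width $\leq a+2p$. Let $\xi_1\co\Theta_pM\to X$ be the composite of $\xi$ with $\Theta_pM\to M$. If $m\xi=0$, then the prime case applied to $m'\xi$ gives $m'\xi_1=0$, and (1) follows by induction applied to $\xi_1$. For (2), the prime case gives $\xi_1=p\xi'$, and we apply induction to $\xi'$.
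\end{proof}

\section{Examples of topological equivalences}\label{sec examples}

This section illustrates the results of the introduction and is not used in their proofs.

\begin{example}
Let $R=\Z[i]$. For even $n\geq2$, we have $\HH^{n+2}(R;R)\cong R/2$. So there is a non-formal DGA with homology $R\oplus\Sigma^nR$. The element $1\otimes1-i\otimes i$ defines a bimodule map $\Delta\to R^e$ whose composite with the multiplication is $2\cdot\id_\Delta$. Thus Lemma \ref{lem splitting} below applies with $d=1$, $m=2$ and a $4$--skeleton, and Proposition \ref{prop lifting} then gives $N=8$ in Theorem \ref{thm rings}(3). In particular, these non-formal DGAs are topologically formal for $n\geq8$.

The same reasoning applies to $R[x]$ with $d=2$. The proof of Theorem \ref{thm sparse} then shows that every DGA with homology $\Z[i][x]$ is topologically formal when $|x|\geq9$.
\end{example}

\begin{example}\label{ex poly}
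Let $H=\F_p[x_1,\dots,x_r]$ with $|x_1|=2n$. With $A_l$ as in Example \ref{ex BL}, put $B_l=A_l\wedge_\Z\Z[x_2,\dots,x_r]$. The DGA $B_l$ has homology $H$ and retracts onto $A_l$. So there is a DGA map $\F_p\to P_sB_l$ exactly when $s<2nl$, and the $B_l$ are pairwise not quasi-isomorphic. On the other hand, $P_sB_l$ is formal for $s<2nl$. By Corollary \ref{cor formal}, all but finitely many of the $B_l$ are topologically formal.
\end{example}

\begin{example}\label{ex loops}
Let $X$ be a simply connected finite complex of dimension $d$, and let $A=C_*(\Omega X;\F_p)$. Since $\F_p\wedge_A\F_p\simeq C_*(X;\F_p)$, this DGA is regular of dimension $\leq d$. Let $B$ be any regular DGA of dimension $\leq d$ whose $(d+4p-1)$st Postnikov section is quasi-isomorphic to that of $A$. By Theorem \ref{thm main}, $B$ is topologically equivalent to $A$. Here $B$ is not assumed to be an $\F_p$--DGA.
\end{example}

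\section{Proof of Theorem \ref{thm main}}\label{sec main}

The proof is organized around the following structure.

\begin{definition}
An \textit{$(m,n)$--splitting} of a connective DGA $A$ consists of an $n$--skeleton $\rho\co K\to\Delta$ and a linear map $j\co\Theta_m\Delta\to K$ such that the topological map $\rho ju\co\Delta\to\Delta$ is an equivalence.
\end{definition}

We prove below that splittings exist (Proposition \ref{prop existence}) and that they produce lifts (Proposition \ref{prop lifting}). First we deduce the theorem and its corollaries from these two facts.

\begin{proof}[Proof of Theorem \ref{thm main}]
By Proposition \ref{prop existence}, $A$ has a splitting of some type $(m',n)$ with $n\geq d$. Put $N=n+2\ell(m')$. In cases (a) and (b), this is the value stated in the theorem. Part (1) is Proposition \ref{prop lifting}.

For (2), apply (1) to the map $B\to P_NB$ and the DGA map $A\to P_NA\simeq P_NB$. We obtain a map of ring spectra $A\to B$ that is an isomorphism on $\pi_i$ for $i\leq N$. Since $N\geq d$, it is an equivalence by Lemma \ref{lem equivalence}.

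For (3), Lemma \ref{lem cells} gives a finite cell DGA $B$ and a map $B\to A$ with $N$--connective fiber. By (1), the identity of $A$ lifts to a map of ring spectra $A\to B$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor formal} and \ref{cor finite}]
In both situations, Lemma \ref{lem regular homology} provides a $d$ such that all DGAs with homology $H$ are regular of dimension $\leq d$. Corollary \ref{cor formal} is Theorem \ref{thm main}(2) for the formal DGA with homology $H$.

In Corollary \ref{cor finite}, every DGA under consideration satisfies (b), or satisfies (a) for the given $m$. So Theorem \ref{thm main}(2) holds for all of them with one value of $N$. It suffices to show that there are finitely many possibilities for their $N$th Postnikov sections.

We argue by induction, starting from $P_0A=\F_p$. Given $P_{i-1}A$, the section $P_iA$ is determined by a $k$--invariant in $\HH^{i+2}(P_{i-1}A;H_i)$. This group is finite, because $H_i$ is finite and the diagonal bimodule of $P_{i-1}A$ has finite skeleta by Lemma \ref{lem local}.
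\end{proof}

\subsection{Splittings produce lifts}

\begin{proposition}\label{prop lifting}
Let $A$ be a connective DGA with an $(m,n)$--splitting, and put $N=n+2\ell(m)$. Let $f\co B\to\bar B$ be a map of connective DGAs with $N$--connective fiber. For every DGA map $\varphi\co A\to\bar B$, there is a map of ring spectra $\psi\co A\to B$ with $f\psi\simeq\varphi$ as maps of ring spectra. The same holds for weight graded DGAs.
\end{proposition}

\begin{proof}
We use a bar to denote the result of applying $-\wedge_A\bar B$ to $A$--bimodules and their maps. In particular, $\bar\Delta$ is $\bar B$, with the left action of $A$ given by $\varphi$. Since $\varphi$ and $f$ are maps of DGAs, the maps
\[A\wedge A^{\op}\longrightarrow A\wedge\bar B^{\op}\longleftarrow A\wedge B^{\op}\]
are maps of $C$--algebras. So both $-\wedge_A\bar B$ and $-\wedge_B\bar B$ commute with $\Theta_m$ and with $u$. We also note that the map $X\to X\wedge_B\bar B$ has $N$--connective fiber for every connective right $B$--module $X$. In particular, it is surjective on $\pi_i$ for $i\leq N$.

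\smallskip
\noindent\textit{Step 1: lifting the bimodule.} The linear $A$--$\bar B$--bimodule $\bar K$ has cells in dimensions $0,\dots,n$, and $n\leq N$. By the surjectivity just noted, we can lift its attaching maps one dimension at a time. This gives a linear $A$--$B$--bimodule $K'$, with cells in dimensions $0,\dots,n$, and an equivalence $K'\wedge_B\bar B\simeq\bar K$.

\smallskip
\noindent\textit{Step 2: lifting a self-map.} Consider the linear map
\[\bar g=\bar\jmath\circ\Theta_m(\bar\rho)\co\ \Theta_m\bar K\longrightarrow\Theta_m\bar\Delta\longrightarrow\bar K.\]
Its source is $(\Theta_mK')\wedge_B\bar B$, so it is adjoint to a linear map $\Theta_mK'\to\bar K$ of $A$--$B$--bimodules. By Lemma \ref{lem theta}(1), $\Theta_mK'$ has dimension $\leq N$. The cofiber of $K'\to\bar K$ is $(N+1)$--connective. Hence the adjoint lifts to a linear map $g\co\Theta_mK'\to K'$, and $g\wedge_B\bar B\simeq\bar g$.

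Let $e=gu\co K'\to K'$. This is a map of topological bimodules. By the naturality of $u$ with respect to the linear map $\bar\rho$, we have
\begin{equation}\label{eq reduction}
e\wedge_B\bar B\ \simeq\ \bar\jmath\circ\Theta_m(\bar\rho)\circ u\ \simeq\ (\bar\jmath u)\circ\bar\rho.
\end{equation}

\smallskip
\noindent\textit{Step 3: the telescope.} Define a topological $A$--$B$--bimodule
\[\Phi=\operatorname{colim}\bigl(K'\xrightarrow{\ e\ }K'\xrightarrow{\ e\ }\cdots\bigr).\]
By \eqref{eq reduction}, $\Phi\wedge_B\bar B$ is the telescope of the self-map $(\bar\jmath u)\bar\rho$ of $\bar K$. By cofinality, this is also the telescope of the self-map $\bar\rho(\bar\jmath u)$ of $\bar\Delta$. The latter map is an equivalence, by the definition of a splitting. We obtain an equivalence of topological $A$--$\bar B$--bimodules
\begin{equation}\label{eq phi}
\Phi\wedge_B\bar B\simeq\bar\Delta.
\end{equation}

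The bimodule $\Phi$ is connective, and $f$ is an isomorphism on $\pi_0$. So there is an element $x\in\pi_0\Phi$ that corresponds to $1\in\pi_0\bar B$ under \eqref{eq phi}. The map of right $B$--modules $B\to\Phi$ defined by $x$ becomes an equivalence after applying $-\wedge_B\bar B$. Its cofiber is connective, and the lowest non-zero homotopy group of a connective module is unchanged by this functor. So the cofiber is zero, and $\Phi$ is free on $x$ as a right $B$--module.

The left action of $A$ on $\Phi$ is now a map of ring spectra $\psi\co A\to\operatorname{End}_B(\Phi)\simeq B$. The composite $f\psi$ is the left action on the right $\bar B$--module $\Phi\wedge_B\bar B$, expressed in terms of the generator $x$. Since \eqref{eq phi} is an equivalence of bimodules that takes $x$ to $1$, we have $f\psi\simeq\varphi$.

In the weight graded case the argument is identical, with $x$ in weight zero.
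\end{proof}

\subsection{Existence of splittings}

\begin{proposition}\label{prop existence}
Let $A$ be as in Theorem \ref{thm main}.
\begin{itemize}
\item In case \textup{(a)}, $A$ has an $(m,\,d+2\ell(m)-1)$--splitting.
\item In case \textup{(b)}, $A$ has a $(p^{2c},\,d+4pc-1)$--splitting, where $c=d+1$.
\item In case \textup{(c)}, $A$ has an $(m,n)$--splitting for some $m$ and some $n\geq d$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{prop regular}, the bimodule $W_p\star\Delta$ has dimension $\leq d+2p-1$ for every prime $p$. In case (a) we have $m\cdot\id_\Delta=0$, and Lemma \ref{lem splitting} below applies.

In case (c), let $G$ be the ring $H_*A$, regarded as a discrete weight graded ring. By Lemma \ref{lem generic} below, a non-zero multiple of the identity of the diagonal bimodule of $G$ factors through a finite weight graded cell module. We apply $\sh^1$ and forget the weights. This turns $G$ into $A$, and it turns free bimodules into shifts of free bimodules. So for some $m\geq2$, the map $m\cdot\id_\Delta$ factors through a finite cell $A^e$--module. Lemma \ref{lem splitting} applies for all large $n$.

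In case (b), put $m=p^c$, so that $\ell(m)=pc$. Let $J$ be the fiber of $\Delta\to H_0A$; it is $(2p+1)$--connective. Since $p$ is zero in $H_0A$, the map $p\cdot\id_\Delta$ factors through $J$. Taking the $c$--fold smash power over $A$, we obtain a linear factorization of $m\cdot\id_\Delta$ as
\[\Delta\xrightarrow{\ \xi\ }J\wedge_A\cdots\wedge_AJ\xrightarrow{\ \beta\ }\Delta.\]
The middle term is $(2p+1)c$--connective, and $(2p+1)c\geq d+2\ell(m)$. By Proposition \ref{prop torsion}(2), we have $\xi\varepsilon=m\xi'$ for some linear map $\xi'$. Put
\[\varepsilon'=\varepsilon-\beta\xi'\co\Theta_m\Delta\to\Delta.\]
Then $m\varepsilon'=m\varepsilon-\beta\xi\varepsilon=0$. Also, $\varepsilon'u=\id-\beta\xi'u$ is the identity on $\pi_0$, because the source of $\beta$ is $1$--connective. An endomorphism of the left $A$--module $A$ with this property is an equivalence. So $\varepsilon'u$ is an equivalence.

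Now let $n=d+4pc-1$, and choose an $n$--skeleton $\rho\co K\to\Delta$ with cofiber $\gamma\co\Delta\to Q$. The map $\gamma\varepsilon'$ is killed by $m$. Its source has width $\leq2pc$ and its target is $(d+4pc)$--connective. By Proposition \ref{prop torsion}(1), the composite
\[\Theta_{m^2}\Delta=\Theta_m\Theta_m\Delta\xrightarrow{\ \varepsilon\ }\Theta_m\Delta\xrightarrow{\ \varepsilon'\ }\Delta\xrightarrow{\ \gamma\ }Q\]
is null. So $\varepsilon'\varepsilon\simeq\rho j$ for a linear map $j\co\Theta_{m^2}\Delta\to K$. The composite of $\rho j$ with $u\co\Delta\to\Theta_{m^2}\Delta$ is $\varepsilon'u$, which is an equivalence.
\end{proof}

Two lemmas used in this proof remain to be established.

\begin{lemma}\label{lem splitting}
Let $A$ be a connective DGA such that $W_p\star\Delta$ has dimension $\leq d+2p-1$ for all primes $p$ dividing $m$. Let $n\geq d+2\ell(m)-1$, and suppose that $m\cdot\id_\Delta$ factors linearly through a bimodule of dimension $\leq n$. Then $A$ has an $(m,n)$--splitting. If $A$ is weight graded and the hypotheses hold after forgetting the weights, then $A$ has a weight graded $(m,n)$--splitting.
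\end{lemma}

\begin{proof}
Choose an $n$--skeleton $\rho\co K\to\Delta$ with cofiber $\gamma\co\Delta\to Q$. Since $Q$ is $(n+1)$--connective, the factorization of $m\cdot\id_\Delta$ shows that $m\gamma=0$. By Proposition \ref{prop torsion}(1), $\gamma\varepsilon=0$. So $\varepsilon\simeq\rho j$ for some linear $j$, and $\rho ju\simeq\id$.

In the weight graded case, we choose a weight graded skeleton. Then $\gamma\varepsilon$ is null after forgetting the weights, so it is null by Section \ref{sec weights}.
\end{proof}

\begin{lemma}\label{lem generic}
Let $R$ be a finitely generated regular commutative ring of Krull dimension $d$, and let $K\to\Delta$ be a finite $d$--skeleton. There is an $m\geq2$ such that $m\cdot\id_\Delta$ factors linearly through $K$. If $R$ is weight graded, then $K$ and the factorization can be chosen to be weight graded.
\end{lemma}

\begin{proof}
Let $\gamma\co\Delta\to Q$ be the cofiber. The ring spectrum $R^e$ has homotopy only in degrees $0$ and $1$, so $Q$ is bounded above. Since $\Delta$ has finite skeleta, it follows that
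\[[\Delta,Q]\otimes\Q\cong[\Delta\wedge\Q,\,Q\wedge\Q].\]
The ring $R\otimes\Q$ is regular and finitely generated over a field of characteristic zero, so it is smooth. Its projective dimension as a bimodule is at most $d$. As $Q$ is $(d+1)$--connective, the group above vanishes. Hence $m\gamma=0$ for some $m\geq2$, which is the claim.

In the weight graded case, we choose homogeneous cells. Then $m\gamma$ is null as a weight graded map by Section \ref{sec weights}.
\end{proof}

\section{Proof of Theorems \ref{thm rings} and \ref{thm sparse}}\label{sec others}

\begin{proof}[Proof of Theorem \ref{thm rings}]
If $R$ is regular, then it satisfies condition (c) of Theorem \ref{thm main}. Parts (3) and (1) of that theorem give conditions (2) and (3), respectively.

\smallskip
\noindent(2)$\Rightarrow$(1). Let $R$ be a topological retract of a finite cell DGA $B$, and let $\kappa$ be a residue field of $R$. Through the retraction, $\kappa$ is a left and a right $B$--module, and $\kappa\wedge_R\kappa$ is a retract of $\kappa\wedge_B\kappa$. The diagonal bimodule of $B$ is a finite cell module: it has one cell for the unit and one for each generator of $B$. So $\kappa\wedge_B\kappa$ is built from finitely many shifts of $\kappa\wedge_\Z\kappa$, and it is bounded. Thus $\Tor^R_i(\kappa,\kappa)=0$ for large $i$. As this holds for every $\kappa$, the ring $R$ is regular.

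\smallskip
\noindent(3)$\Rightarrow$(4). Let $X$ have homology $R\oplus\Sigma^nM$ with $n\geq N$. The map of ring spectra $X\to R$ has a section. By Section \ref{sec earlier}, $X$ is the trivial square-zero extension as a ring spectrum. This is the underlying ring spectrum of the formal DGA.

\smallskip
\noindent(4)$\Rightarrow$(5). Let $X\to R$ be the extension classified by an element of $\HH^{n+2}(R;M)$, with $n$ large. Since $X$ is topologically formal, there is a map of ring spectra $R\to X$ that is an isomorphism on $\pi_0$. After precomposing with an automorphism of $R$, it is a section of $X\to R$. So the image of our element in $\THH^{n+2}(R;M)$ is zero.

\smallskip
\noindent(5)$\Rightarrow$(1). Let $\kappa$ be a residue field of $R$, and let $M$ be the finite bimodule of additive endomorphisms of $\kappa$. Let $D$ be the linear bimodule of derived $\Z$--linear endomorphisms of $\kappa$. For $\F_p$--vector spaces, $\Ext^1_\Z$ is naturally isomorphic to $\mathrm{Hom}$. So there is a cofiber sequence $M\to D\to\Sigma^{-1}M$. Since $\HH^i(R;D)=\Ext^i_R(\kappa,\kappa)$, we obtain an exact sequence
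\[\HH^i(R;M)\xrightarrow{\ \alpha\ }\Ext^i_R(\kappa,\kappa)\to\HH^{i-1}(R;M)\to\HH^{i+1}(R;M)\xrightarrow{\ \alpha\ }\Ext^{i+1}_R(\kappa,\kappa).\]

Let $D'$ be the endomorphism spectrum of $\kappa$ over the sphere, which is a topological bimodule. We also have $\THH^i(R;D')=\Ext^i_R(\kappa,\kappa)$, and the forgetful map $\HH^i(R;D)\to\THH^i(R;D')$ is the identity of this group. Therefore $\alpha$ factors through $\THH^i(R;M)$. By (5), it vanishes for large $i$.

For large $i$, the map $\HH^{i-1}(R;M)\to\HH^{i+1}(R;M)$ is thus surjective with kernel $\Ext^i_R(\kappa,\kappa)$. These Hochschild cohomology groups are finite, since $\Delta$ has finite skeleta. So the surjections are eventually bijections, and $\Ext^i_R(\kappa,\kappa)=0$ for large $i$. Hence $R$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sparse}]
We first regard $H$ as an ungraded discrete ring. In case (i), let $d$ be its Krull dimension and let $m$ be given by Lemma \ref{lem generic}. In case (ii), let $m=p$, so that $m\cdot\id_\Delta=0$. In either case, Proposition \ref{prop regular} shows that the hypotheses of Lemma \ref{lem splitting} hold with $n=d+2\ell(m)-1$. Put
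\[N=n+2\ell(m)=d+4\ell(m)-1.\]

Now let $B$ be a DGA with homology ring $H$, concentrated in degrees divisible by $q\geq N$. The connective covers $(\tau_{\geq qw}B)_{w\in\Z}$ form a weight graded DGA, and their sum maps to $B$ as a DGA. Applying $\sh^{-q}$, we obtain a weight graded DGA $\mathcal B$ with
\[\mathcal B_w=\Sigma^{-qw}\tau_{\geq qw}B.\]
It is connective, and $\pi_i\mathcal B=0$ for $0<i<q$. The underlying ring of $G=\pi_0\mathcal B$ is isomorphic to that of $H$.

By Lemma \ref{lem splitting}, $G$ has a weight graded $(m,n)$--splitting. The map $\mathcal B\to G$ has $N$--connective fiber. So Proposition \ref{prop lifting} gives a section $G\to\mathcal B$ of weight graded ring spectra. Applying $\sh^q$ and forgetting the weights, we obtain maps of ring spectra
\[\bigoplus_w\Sigma^{qw}G_w\longrightarrow\bigoplus_w\tau_{\geq qw}B\longrightarrow B.\]
The source is a formal DGA. In degree $qw$, the composite induces the identification $G_w=H_{qw}B$. In all other degrees, the homotopy groups of the source and of $B$ vanish. So the composite is an equivalence, and $B$ is topologically formal.
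\end{proof}

\appendix
\section{Lemmas on connective DGAs}

We start with an observation that is used twice. Let $A\to B$ be a map of connective ring spectra that is an isomorphism on $\pi_0$ and whose cofiber $Q$ is $s$--connective. Let $I$ be the fiber of the multiplication $B\wedge_AB\to B$. As a map of $A$--$B$--bimodules, the multiplication has the section $A\wedge_AB\to B\wedge_AB$. Thus $I\simeq Q\wedge_AB$ as $A$--$B$--bimodules. It follows that $I$ is $s$--connective and that
\begin{equation}\label{eq first}
\pi_sI\cong\pi_sQ\quad\text{as $\pi_0B$--bimodules.}
\end{equation}

\begin{lemma}\label{lem equivalence}
Let $A$ and $B$ be regular DGAs of dimension $\leq d$. A map of ring spectra $A\to B$ that is an isomorphism on $\pi_i$ for $i\leq d$ is an equivalence.
\end{lemma}

\begin{proof}
Suppose that the cofiber $Q$ is non-zero, with lowest homotopy group $\pi_sQ$. Then $s>d$. Put $R=H_0B$. By \eqref{eq first}, $\pi_sI$ is a non-zero finitely generated $R\otimes R$--module. By Nakayama's lemma, there are residue fields $\kappa$ and $\kappa'$ of $R$ with $\kappa\otimes_R\pi_sI\otimes_R\kappa'\neq0$. This group is $\pi_s$ of $\kappa\wedge_BI\wedge_B\kappa'$, which is the fiber of $\kappa\wedge_A\kappa'\to\kappa\wedge_B\kappa'$. By regularity, this fiber has no homotopy above degree $d$, a contradiction.
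\end{proof}

\begin{lemma}\label{lem cells}
Let $A$ be a connective DGA of finite type. For every $N$, there is a finite cell DGA $B$ and a DGA map $B\to A$ with $N$--connective fiber.
\end{lemma}

\begin{proof}
The ring $R=H_0A$ is finitely presented as an associative ring, and $H_1A$ is finitely generated over $R$. So finitely many cells of dimensions $0$ and $1$ give a map $B\to A$ that is bijective on $H_0$ and surjective on $H_1$.

Suppose inductively that $B$ is a finite cell DGA and that the cofiber $Q$ of $B\to A$ is $s$--connective, where $s\geq2$. Then $A\wedge_BA$ is a finite cell $A^e$--module. Hence the homotopy groups of the fiber of $A\wedge_BA\to A$ are finitely generated over the noetherian ring $R\otimes R$. By \eqref{eq first}, $\pi_sQ$ is a finitely generated $R$--bimodule.

Each of its generators is represented by an $(s-1)$--cycle of $B$ together with a nullhomotopy of its image in $A$. Attach an $s$--cell to $B$ for each generator. We obtain a finite cell DGA $B'$ over $A$ such that the cofiber of $B\to B'$ is $s$--connective and surjects onto $\pi_sQ$. So the cofiber of $B'\to A$ is $(s+1)$--connective.
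\end{proof}

\begin{lemma}\label{lem regular homology}
Let $H$ be a non-negatively graded ring whose underlying ring is finitely generated, commutative and regular. There is a $d$ such that every DGA with homology ring $H$ is regular of dimension $\leq d$.
\end{lemma}

\begin{proof}
Such DGAs are of finite type. Let $g$ be the global dimension of $H$. The $H$--module $H_0$ has a finite resolution by finitely generated graded projective modules. Choose $t$ so that these are all generated in degrees $\leq t$. For every residue field $\kappa'$ of $H_0$, the groups $\Tor^H_*(H_0,\kappa')$ then vanish in internal degrees above $t$.

A residue field $\kappa$ has a finite resolution by finitely generated projective $H_0$--modules, namely the degree zero part of a finite graded projective resolution over $H$. So $\Tor^H_*(\kappa,\kappa')$ also vanishes in internal degrees above $t$. It vanishes in homological degrees above $g$ as well. By the K\"unneth spectral sequence, we can take $d=g+t$.
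\end{proof}

\end{document}
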